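\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\tp}{\mathrm{tp}}

\begin{document}
\title{Monadic Orderability of Graphs\\ without Edge Quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A class of finite graphs is orderable if one monadic second-order formula, with set parameters, defines a linear order on each of its members. We consider the logic in which quantifiers and parameters range over vertices and sets of vertices only. We characterize the orderable classes among those that exclude some complete bipartite subgraph. In particular, such a class is orderable whenever deleting $k$ vertices leaves $2^{O(k)}$ components, and this bound is optimal. This holds although the graphs may have too many edges for sets of edges to be encoded by sets of vertices. We also show that a class of bounded clique-width is orderable if and only if it has the property CUT of Blumensath and Courcelle. This answers their question of how to extend their characterization for cographs, and it makes orderability decidable for all VR-equational classes.
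\end{abstract}

\section{Introduction}

A linear order adds much to the expressive power of monadic second-order logic (MSO). For instance, MSO can say that a set has even size in the presence of an order, but not in general. It is thus natural to ask on which graphs the logic can define an order by itself, with the help of finitely many set parameters. Classes of graphs where this can be done with a single formula are called \emph{orderable}. On an orderable class, MSO is as expressive as its counting and order-invariant extensions.

Orderability was studied systematically by Blumensath and Courcelle~\cite{BC14}. The problem has two versions, depending on whether sets of edges are available ($\mathrm{MSO}_2$) or not ($\mathrm{MSO}_1$). In $\mathrm{MSO}_2$ one can take a spanning tree as a parameter, and it remains to order siblings. In $\mathrm{MSO}_1$ the parameters provide a constant number of bits per vertex, and in general this is too little to describe a given spanning tree. For example, Hamiltonian graphs are trivially orderable in $\mathrm{MSO}_2$, whereas cliques are not orderable in $\mathrm{MSO}_1$.

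For $\mathrm{MSO}_1$, the paper~\cite{BC14} gives a necessary condition, called CUT, and proves it sufficient for cographs and for classes of bounded $n$-depth $\otimes$-width. It asks in its concluding question~(c) how to extend the characterization of cographs to wider families. Further positive results hold for uniformly sparse graphs, such as graphs excluding a minor, because there $\mathrm{MSO}_2$ collapses to $\mathrm{MSO}_1$~\cite{Cou03}.

In this paper we characterize $\mathrm{MSO}_1$-orderability for two families of classes. The first one consists of the \emph{biclique-free} classes, namely, those that exclude some $K_{t,t}$ as a subgraph. It includes the uniformly sparse classes, but also classes with order $n^{3/2}$ edges on $n$ vertices. We show that the only obstruction to orderability is the presence of indistinguishable components over a common separator. The main step is to define, without edge quantifiers, a sparse spanning subgraph that has almost the same components as the given graph after the deletion of \emph{any} set of vertices. The second family consists of the classes of bounded clique-width. Here we show that CUT is sufficient, and we derive a decision procedure.

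\medskip\noindent
\emph{Related work and paper overview.}
Normal spanning trees were used in~\cite{BC14} to order minor-free graphs, a result later applied to order-invariant logics~\cite{EFG16}. We borrow this use of normal trees, as well as the swapping arguments that give the necessary conditions. Our sparse subgraph is related in spirit to the connectivity certificates of Nagamochi and Ibaraki~\cite{NI92}, which preserve cuts up to a fixed size and are not subject to any definability requirement. The result on clique-width is a short consequence of Siebertz's recent theorem on definable clique expressions~\cite{Sie26}, which extends the theorem of Boja\'nczyk, Grohe and Pilipczuk for linear clique-width~\cite{BGP21}. The biclique-free case does not rely on these theorems.

We state the results in Section~\ref{sec:results}. Section~\ref{sec:overview} develops the ingredients for the biclique-free case, and Section~\ref{sec:proof} puts them together. Section~\ref{sec:cw} deals with clique-width. Three routine proofs are given in the appendix.

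\section{Preliminaries}

Graphs are finite, non-empty, simple and undirected. We identify a connected component with its set of vertices. The \emph{boundary} of a set $D$ in a graph $G$ is the set of vertices outside $D$ that have a neighbour in $D$. A graph is \emph{$K_{t,t}$-free} if it has no subgraph, induced or not, isomorphic to $K_{t,t}$. For a binary relation $R$ we write $R(x)=\{y \mid (x,y)\in R\}$.

\paragraph{Definability.}
From now on MSO means $\mathrm{MSO}_1$. A \emph{colouring with $c$ predicates} of $G=(V,E)$ is a tuple $\bar P=(P_1,\dots,P_c)$ of subsets of $V$. A class $\Cc$ is \emph{orderable} if there is an MSO formula $\varphi(x,y;\bar Z)$ such that every $G\in\Cc$ has a colouring $\bar P$ for which $\varphi(x,y;\bar P)$ defines a linear order on $V$.

We say that a relation constructed in a proof is \emph{definable} if it is defined by an MSO formula for a suitable colouring. The formula must not depend on the graph. It may depend on the numerical constants in the statement and on the formulas for relations already assumed definable. In particular, every map from $V$ to a set of bounded size is definable, and so is the transitive closure of a definable binary relation.

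\paragraph{Normal forests.}
A rooted spanning forest of a graph is \emph{normal} if every edge of the graph joins a vertex to one of its ancestors. Depth-first search shows that every graph has a normal forest.

\paragraph{Equational classes.}
A class is \emph{VR-equational} if it is the image of the class of finite trees under an MSO transduction, which serves as a finite presentation of the class. Such classes have bounded clique-width. We use the semi-linearity theorem~\cite[Theorem~7.42]{CE12} in the effective form stated in~\cite{BC14}: given a VR-equational class $\Cc$ and an MSO formula $\psi(X)$, the set
\[
  \{\,|X| \;:\; G\models\psi(X) \text{ for some } G\in\Cc\,\}
\]
is semi-linear and computable. In particular, its emptiness and its finiteness are decidable.

\section{Orderability}\label{sec:results}

\subsection{Obstructions}

We first recall two quantities from~\cite{BC14}. The number $\Sep(G,k)$ is the maximal number of components of $G-Z$, over all sets $Z$ of at most $k$ vertices. A \emph{$k$-flower} of $G$ consists of a partition of $V$ into non-empty parts, a labelling $\pi:V\to\{1,\dots,k\}$, and a symmetric relation on the labels, such that two vertices in different parts are adjacent if and only if their labels are related. The number $\Cut(G,k)$ is the maximal number of parts of a $k$-flower. A class has \emph{property CUT} if, for every $k$, the number $\Cut(G,k)$ is bounded over the class.

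For biclique-free graphs we need a finer notion, based on the usual inductive presentation of monadic types. Let $(G,\bar P)$ be a coloured graph, let $N,D$ be disjoint sets of vertices, and let $\bar X$ be a tuple of subsets of $D\cup N$. The type $\tp^N_0(D;\bar X)$ records
\begin{itemize}
\item the sets $X_i\cap N$,
\item which $X_i$ are empty and which are singletons,
\item the truth values of the statements $X_i\subseteq X_j$, $X_i\subseteq P_j$, and ``some edge joins $X_i$ and $X_j$''.
\end{itemize}
We then let
\[
  \tp^N_{q+1}(D;\bar X)=\{\,\tp^N_q(D;\bar X,X) \mid X\subseteq D\cup N\,\}.
\]
The \emph{$q$-type of $D$ over $N$} is $\tp^N_q(D;\bar X)$ for the empty tuple $\bar X$. Up to the choice of syntax, it is the rank-$q$ theory of the coloured graph $G[D\cup N]$ with a constant for each vertex of $N$.

\begin{definition}[twin components]
Two distinct sets $D,D'$ are \emph{$q$-twins over $N$} in a coloured graph $G$ if they are components of $G-N$, both have boundary exactly $N$, and they have the same $q$-type over $N$.
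\end{definition}

\subsection{Main results}

\begin{theorem}\label{thm:biclique}
For every $t\ge2$ and every class $\Cc$ of $K_{t,t}$-free graphs, the following are equivalent:
\begin{itemize}
\item[(1)] $\Cc$ is orderable,
\item[(2)] there are $c,q$ such that every graph in $\Cc$ has a colouring with $c$ predicates and without $q$-twins,
\item[(3)] there are $c,q,s$ such that every graph in $\Cc$ has a colouring with $c$ predicates in which, for every set $N$, any collection of pairwise $q$-twins over $N$ has size at most $2^{s(|N|+1)}$.
\end{itemize}
\end{theorem}

Condition (3) holds without any colouring when there are few components. This gives a purely combinatorial criterion:

\begin{corollary}\label{cor:sep}
For all $s$ and $t\ge2$, the class of $K_{t,t}$-free graphs $G$ that satisfy $\Sep(G,k)\le 2^{s(k+1)}$ for all $k$ is orderable.
\end{corollary}

\begin{example}
A graph with a Hamiltonian path satisfies $\Sep(G,k)\le k+1$. The same bound holds for a $d$-regular, $d$-edge-connected graph with $d\ge1$: if $Z\ne\emptyset$, then each component of $G-Z$ sends at least $d$ edges to $Z$. This covers all non-trivial connected vertex-transitive graphs~\cite{Mad71}. Hence, for each $t$, a single formula orders all $K_{t,t}$-free graphs of these kinds, whatever their degree. Cliques show that the assumption on bicliques cannot be dropped.
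\end{example}

\begin{example}\label{ex:sharp}
The exponential bound is optimal, for the same reason as in the $\mathrm{MSO}_2$ analysis of complete bipartite graphs in~\cite{BC14}. Let $g$ be a positive, non-decreasing integer function such that $(\log g(k))/k$ is unbounded. For each $k$ with $1\le k\le g(k)$, let $G_k$ be obtained from $K_{k,g(k)}$ by subdividing every edge once. This graph is $K_{2,2}$-free.

Suppose that we delete $j$ vertices. At most $j^2$ components consist of a single subdivision vertex. If $j<k$, the remaining original vertices lie in one component, since any two of them are joined by $k$ internally disjoint paths. If $j\ge k$, they lie in at most $g(j)+j$ components. Thus $\Sep(G_k,j)\le g(j)+(j+1)^2$ for all $j$.

On the other hand, deleting the side of size $k$ leaves $g(k)$ stars with $k+1$ vertices each. If $g(k)>2^{c(k+1)}$, every colouring with $c$ predicates is preserved by an automorphism that exchanges two of these stars. So the class of the graphs $G_k$ is not orderable.
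\end{example}

The class in Example~\ref{ex:sharp} has property CUT (see Lemma~\ref{lem:sepcut} in the appendix), so CUT does not characterize orderability in general. Our second result says that it does when the clique-width is bounded.

\begin{theorem}\label{thm:cw}
For every $w$ there is a number $k_w$ such that, for every class $\Cc$ of graphs of clique-width at most $w$, the following are equivalent:
\begin{itemize}
\item[(1)] $\Cc$ is orderable,
\item[(2)] $\Cc$ has property CUT,
\item[(3)] $\Cut(G,k_w)$ is bounded over $G\in\Cc$.
\end{itemize}
Moreover, it is decidable whether a given VR-equational class is orderable.
\end{theorem}

\section{Proof overview for Theorem~\ref{thm:biclique}}\label{sec:overview}

The difficult implication is $3\rightarrow1$. We will define a sparse spanning subgraph of $G$, called the \emph{skeleton}, and order the vertices along a normal forest of it. Since the skeleton is sparse, its edges can carry parameters. The danger is that discarding edges creates many new components over some separator, about which condition (3) says nothing.

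To prevent this, we explore $G$ depth-first, but we visit a vertex as soon as $t$ of its neighbours have been visited. Such a vertex is determined by these $t$ neighbours up to $t-1$ possibilities, and this limits the number of new components. The exploration arranges the vertices in layers, in such a way that the edges that skip a layer form a sparse graph. We show how to recognize these edges in MSO, and we thin out the other edges by means of definable choice functions.

\subsection{Definable choice}

The lemmas of this and the next subsection hold in arbitrary graphs.

\begin{lemma}\label{lem:choice}
If $R$ is a definable binary relation, then there is a definable function that maps each $x$ with $R(x)\neq\emptyset$ to an element of $R(x)$.
\end{lemma}

\begin{proof}
Let $X=\{x\mid R(x)\ne\emptyset\}$, let $Y$ be an inclusion-minimal set that meets $R(x)$ for all $x\in X$, and put $S(x)=R(x)\cap Y$. We construct a definable partial order on $Y$ in which each $S(x)$, for $x\in X$, has a greatest element. This element is then the image of $x$.

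Consider a map $w:Y\to X$ such that $y\in S(w(y))$ for all $y$. Associate with it the digraph on $Y$ that has an arc $y'\to y$ whenever $y'\in S(w(y))\setminus\{y\}$. Call $w$ a \emph{witness map} if this digraph is acyclic. Witness maps exist: by minimality of $Y$, for every $y\in Y$ there is an $x$ with $S(x)=\{y\}$. Let $h(y)$ be the length of a longest path ending in $y$. We fix a witness map that maximizes $\sum_y h(y)$, and write $y'\le y$ if there is a path, possibly of length zero, from $y'$ to $y$.

Suppose that some $S(x)$ has two distinct maximal elements $a,b$, say with $h(a)\le h(b)$. Redefine $w(a)$ to be $x$. This changes only the arcs that enter $a$. A cycle in the new digraph would contain an old path from $a$ to an element of $S(x)\setminus\{a\}$, contrary to the maximality of $a$. So we have a witness map again. Old paths ending in $b$ avoid $a$, hence they survive, and they can be extended by the new arc $b\to a$. Thus $h(a)$ increases strictly. No other value of $h$ decreases. Indeed, an old path that avoids $a$ survives, and in an old path through $a$ the part up to $a$ can be replaced by a longer one. This contradicts the choice of $w$. Hence each $S(x)$ has a greatest element.

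It remains to define $\le$ from the parameters $Y$ and $W=w(Y)$. Given $z\in Y$, call a set $U\subseteq Y$ \emph{$z$-closed} if, for all $x\in W$ and $y\in S(x)\setminus\{z\}$,
\[
  S(x)\setminus\{y\}\subseteq U \quad\text{implies}\quad y\in U .
\]
We claim that $U_z=\{y\in Y\mid z\not\le y\}$ is the least $z$-closed set. Note that $U_z$ is downward closed. Every $z$-closed set contains every $y\in U_z$, by induction along $\le$, using $x=w(y)$. To see that $U_z$ is $z$-closed, let $x=w(y')$ and $y\in S(x)\setminus\{z\}$, and assume $S(x)\setminus\{y\}\subseteq U_z$. If $y=y'$, then all arcs entering $y$ come from $U_z$, and $y\neq z$, so $y\in U_z$. If $y\ne y'$, then $y'\in U_z$ and $y\le y'$, so again $y\in U_z$.

Therefore $z\le y$ if and only if some $z$-closed set omits $y$, which is an MSO condition.
\qed
\end{proof}

We will also need to choose from sets that are definable only up to a bounded error.

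\begin{lemma}\label{lem:select}
Fix $b$ and $r$. Let $R$ be a definable binary relation, and let $T\subseteq R$ be an arbitrary relation with $|R(x)\setminus T(x)|\le b$ for all $x$. Then there is a definable relation $T'\subseteq T$ with $|T'(x)|=\min(r,|T(x)|)$ for all $x$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:choice} $b+r$ times, each time removing the chosen pairs from $R$. This lists $\min(b+r,|R(x)|)$ distinct elements of $R(x)$, of which at least $\min(r,|T(x)|)$ belong to $T(x)$. Store at $x$ the positions in the list of the elements to be kept.
\qed
\end{proof}

The next lemma is a form of the collapse of $\mathrm{MSO}_2$ on sparse graphs~\cite{Cou03}. We include a proof of the version that we need.

\begin{lemma}\label{lem:edges}
Fix $d$. Let $H$ be a definable graph on $V$ that has an acyclic orientation of out-degree at most $d$. Then every labelling of the edges of $H$ by a set of bounded size is definable.
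\end{lemma}

\begin{proof}
Colour the vertices greedily with $d^2+1$ colours, treating every vertex after its out-neighbours, so that the two ends of a directed path of length two get different colours. Store at each vertex $v$ the set of colours of its out-neighbours. A neighbour of $v$ is an out-neighbour if and only if its colour is in this set, so the orientation is definable. By $d$ applications of Lemma~\ref{lem:choice} we can number the out-neighbours of every vertex. The label of the edge from $v$ to its $i$-th out-neighbour is then stored at $v$.
\qed
\end{proof}

\subsection{Layerings}

A map $\lambda:V\to\mathbb N$ is a \emph{$b$-layering} of $G$ if every vertex $v$ has at most $b$ neighbours $u$ with $\lambda(u)\le\lambda(v)-2$. An edge $uv$ is \emph{flat} if $\lambda(u)=\lambda(v)$, \emph{short} if $|\lambda(u)-\lambda(v)|\le1$, and \emph{long} otherwise. There is no bound on the number of layers, nor on the number of short edges at a vertex.

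\begin{lemma}\label{lem:layers}
Fix $b$. For every $b$-layering, the set of flat edges and the set of short edges are definable.
\end{lemma}

\begin{proof}
Let $G_0$ be the spanning subgraph formed by the flat edges. Choose a root in each component of $G_0$, and let $\delta(v)$ be the distance in $G_0$ from $v$ to its root. For a non-root $v$, let $T(v)$ be the set of $G_0$-neighbours $u$ of $v$ with $\delta(u)=\delta(v)-1$, and fix some $p_0(v)\in T(v)$. For a root $v$, let $T(v)=\emptyset$.

We assign colours $\gamma(z)\in\{0,\dots,b\}$ by increasing value of $\lambda(z)$, so that
\begin{equation}\label{eq:avoid}
  \gamma(z)\ne\gamma(p_0(v))
  \quad\text{for all non-root neighbours $v$ of $z$ with } \lambda(v)\le\lambda(z)-2 .
\end{equation}
This is possible because there are at most $b$ such neighbours $v$, and $p_0(v)$ lies in the same layer as $v$, so it is already coloured.

For a non-root $v$, let $R(v)$ be the set of $G$-neighbours $u$ of $v$ such that
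\[
  \gamma(u)=\gamma(p_0(v)),\qquad
  \lambda(u)\equiv\lambda(v) \pmod 3,\qquad
  \delta(u)\equiv\delta(v)-1 \pmod 3 .
\]
For a root $v$, let $R(v)=\emptyset$. The relation $R$ is definable, since $\gamma(p_0(v))$ can be stored at $v$. Moreover, $p_0(v)\in R(v)\cap T(v)$ for every non-root $v$.

Consider any $u\in R(v)$. The case $\lambda(u)\ge\lambda(v)+3$ is excluded by~\eqref{eq:avoid}. If $\lambda(u)=\lambda(v)$, then $uv$ is flat, so $|\delta(u)-\delta(v)|\le1$ and hence $u\in T(v)$. The remaining case, $\lambda(u)\le\lambda(v)-3$, occurs for at most $b$ vertices $u$. Lemma~\ref{lem:select}, applied to $R\cap T\subseteq R$ with $r=1$, thus gives a definable function $p$ with $p(v)\in T(v)$ for every non-root $v$. The edges $v\,p(v)$ form a spanning tree of each component of $G_0$. An edge of $G$ is flat if and only if its ends lie in the same tree, and this is definable.

Finally, $\lfloor\lambda/2\rfloor$ and $\lfloor(\lambda+1)/2\rfloor$ are $b$-layerings too. An edge is short for $\lambda$ if and only if it is flat for at least one of them.
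\qed
\end{proof}

\subsection{Phases and the skeleton}

In this subsection $G$ is $K_{t,t}$-free, with $t\ge2$.

\paragraph{Phases.}
We partition $V$ into \emph{phases} $A_1,A_2,\dots$, each of which is a sequence of \emph{layers}. Suppose that $A_1,\dots,A_{i-1}$ have been placed and do not cover $V$. Choose a component $C_i$ of $G-(A_1\cup\dots\cup A_{i-1})$, and choose a \emph{seed} $x_i\in C_i$ as follows. If the boundary of $C_i$ is empty, $x_i$ is arbitrary. Otherwise, take the largest $j<i$ such that $A_j$ meets this boundary, and let $x_i$ have a neighbour in $A_j$. We call $A_j$ the \emph{parent phase} of $A_i$.

The first layer of $A_i$ is $\{x_i\}$. As long as some unplaced vertex has at least $t$ placed neighbours, we place all such vertices simultaneously, as the next layer of $A_i$. (This rule is known as bootstrap percolation.) The phase ends when there is no such vertex.

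We number the layers consecutively across all phases, and let $\lambda(v)$ be the number of the layer of $v$. The construction has the following properties.
\begin{itemize}
\item[(a)] The map $\lambda$ is a $(t-1)$-layering. Indeed, a vertex with $t$ neighbours in layers up to $j$ is placed in layer $j+1$ at the latest.
\item[(b)] A seed has fewer than $t$ neighbours in earlier layers. Any other vertex $v$ has at least $t$. By (a), one of these lies in layer $\lambda(v)-1$, which belongs to the phase of $v$.
\item[(c)] By (b), every phase is connected in $G$. Hence $C_i$ is a union of phases of index at least $i$, including $A_i$. For $i<j$, the set $C_j$ is either disjoint from $C_i$ or properly contained in it.
\end{itemize}

\begin{definition}[skeleton]
A \emph{skeleton} of $G$ is a spanning subgraph that consists of all long edges and, for each vertex $v$, of $t$ edges from $v$ to layer $\lambda(v)-1$, or all such edges if there are fewer than $t$.
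\end{definition}

\begin{proposition}\label{prop:skeleton}
There is a definable skeleton $H$ of $G$. It has an acyclic orientation of out-degree less than $2t$. For every set $Z$ of $k$ vertices, all components of $H-Z$ are components of $G-Z$, with at most
\[
  (t-1)\binom kt+k(k+1)\ \le\ (t+1)\,2^k
\]
exceptions.
\end{proposition}

\begin{proof}
By (a) and Lemma~\ref{lem:layers}, the short edges and the long edges are definable. Among the short edges at $v$, those that go to layer $\lambda(v)-1$ are recognized from $\lambda\bmod 3$. Lemma~\ref{lem:select}, with $b=0$ and $r=t$, selects the required number of them. This defines a skeleton $H$.

Orient each edge of $H$ towards the earlier layer. The orientation is acyclic, with out-degree at most $(t-1)+t$. We record two further facts.
\begin{itemize}
\item[(d)] Every vertex that is not a seed has at least $t$ out-neighbours in $H$. Indeed, either it keeps $t$ edges to the previous layer, or it keeps all its edges to earlier layers.
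\item[(e)] Every phase is connected in $H$, and every edge of $G$ between different phases belongs to $H$. The first claim follows from (b). For the second, a short edge between different phases has a seed as its later end, and by (b) a seed keeps all its edges to earlier layers.
\end{itemize}

Now fix $Z$. In each component $D$ of $H-Z$, choose a vertex $x_D$ with the least value of $\lambda$. All out-neighbours of $x_D$ lie in $Z$. We distinguish three cases.

\smallskip\noindent
\emph{Case 1: $x_D$ is not a seed.} By (d), $x_D$ has $t$ neighbours in $Z$. Any $t$ vertices of $G$ have at most $t-1$ common neighbours. So this case occurs for at most $(t-1)\binom kt$ components.

\smallskip\noindent
\emph{Case 2: $x_D=x_i$ and $C_i\cap Z=\emptyset$.} The set $C_i$ is connected in $G$ and is a union of phases. By (e) it is connected in $H$, so $C_i\subseteq D$. Let $u$ be in the $G$-boundary of $C_i$. Then $u$ lies in a phase before $A_i$, so $u\notin D$ by the choice of $x_D$. By (e), $u$ is adjacent to $C_i$ in $H$, and therefore $u\in Z$. It follows that $C_i$ is a component of $G-Z$, and that $D=C_i$.

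\smallskip\noindent
\emph{Case 3: $x_D=x_i$ and $C_i$ meets $Z$.} Fix $z\in Z$, and let $i_1<\dots<i_r$ be the indices $i$ that occur in this case and satisfy $z\in C_i$. By (c), $C_{i_1}\supsetneq\dots\supsetneq C_{i_r}$. Let $2\le j\le r$. Since $C_{i_{j-1}}$ is connected, it contains a vertex of the boundary of $C_{i_j}$. This vertex lies in a phase whose index is in the interval $[i_{j-1},i_j)$. Hence the index of the parent phase of $A_{i_j}$ is in this interval as well. The seed $x_{i_j}$ has a neighbour in the parent phase. By (e) this is an out-neighbour in $H$, so it belongs to $Z$. The intervals are disjoint for different $j$, and thus $r-1\le k$. Summing over $z$, this case occurs for at most $k(k+1)$ components.

\smallskip
Only Cases 1 and 3 can give exceptions. The inequality in the statement follows from $\binom kt\le2^k$ and $k(k+1)\le2^{k+1}$.
\qed
\end{proof}

\section{Proof of Theorem~\ref{thm:biclique}}\label{sec:proof}

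The number of $q$-types over $N$ grows with $|N|$, so a fixed formula cannot list them. It can however compare them, provided that $N$ is ordered. The following lemma is proved in the appendix.

\begin{lemma}\label{lem:types}
Fix $c$ and $q$, and let $\sqsubseteq$ be a definable partial order on a graph coloured with $c$ predicates. There is a definable relation $D\preceq^N D'$ on triples of sets such that, for every $\sqsubseteq$-chain $N$, the relation $\preceq^N$ is a total preorder on the sets disjoint from $N$, and two sets are equivalent in it if and only if they have the same $q$-type over $N$.
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:biclique}]
The implication $2\rightarrow3$ is trivial.

For $1\rightarrow2$, write the ordering formula as $\varphi(X,Y;\bar Z)$, using set variables only and representing vertices by singletons. Its atomic formulas are inclusions between variables, inclusions of a variable in a parameter, and the existence of an edge between two variables. Let $q$ be its quantifier rank, and colour $G\in\Cc$ by parameters for which it defines an order.

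Suppose that $D,D'$ are $(q+1)$-twins over $N$, and pick $x\in D$. There is $x'\in D'$ with $\tp^N_q(D;\{x\})=\tp^N_q(D';\{x'\})$. Consider the $q$-round Ehrenfeucht--Fra\"iss\'e game between $(G,\{x\},\{x'\})$ and $(G,\{x'\},\{x\})$. Duplicator copies every move outside $D\cup D'$. She uses the equality of types to play $D\cup N$ in the first structure against $D'\cup N$ in the second, and also $D'\cup N$ in the first against $D\cup N$ in the second. The three answers agree on $N$, because types record intersections with $N$. Every vertex and every edge lies within one of the pieces $D\cup N$, $D'\cup N$ and $V\setminus(D\cup D')$, so all atomic formulas are preserved. Thus $\varphi$ holds of $(x,x')$ if and only if it holds of $(x',x)$, a contradiction.

\smallskip
We turn to $3\rightarrow1$. Colour $G\in\Cc$ as in (3), let $H$ be the skeleton of Proposition~\ref{prop:skeleton}, and choose a normal forest of $H$. By Lemma~\ref{lem:edges}, the forest and its ancestor order $\sqsubseteq$ are definable. We regard all roots as siblings. It suffices to define a linear order on each set of siblings, since the preorder traversal of the forest is then definable.

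For a vertex $v$, let $D(v)$ consist of $v$ and its descendants, and let $N(v)$ be the boundary of $D(v)$ in $H$. By normality, $N(v)$ is a chain of proper ancestors of $v$, and $D(v)$ is a component of $H-N(v)$. A \emph{family} is a maximal set of vertices with the same value of $N(v)$. The members of a family are siblings, because $N(v)$ is empty if $v$ is a root, and otherwise its lowest element is the parent of $v$. We mark one member of each family as its \emph{leader}.

\smallskip\noindent
\emph{Codes.} Consider a family with boundary $N$, and let $k=|N|$. By Proposition~\ref{prop:skeleton}, for all but at most $(t+1)2^k$ members $v$, the set $D(v)$ is a component of $G-N$. For those members, the boundary of $D(v)$ in $G$ is also exactly $N$. By (3), the number of members $v$ for which $D(v)$ has a given $q$-type over $N$ is therefore at most
\[
  2^{s(k+1)}+(t+1)2^k\ \le\ B^{k+1},\qquad\text{where } B=2^{s+t+1}.
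\]
So we can give each non-leader $v$ a \emph{code} $\kappa_v:N(v)\cup\{v\}\to\{1,\dots,B\}$, in such a way that non-leaders of the same family and the same type have different codes.

\smallskip\noindent
\emph{Storing the codes.} The value $\kappa_v(v)$ is stored at $v$. For $a\in N(v)$, we want to store $\kappa_v(a)$ on an edge from $D(v)$ to $a$. We must take care that nested subtrees do not compete for the same edge.

We claim that for every $v$ and every $a\in N(v)$ there is an $H$-neighbour $u\in D(v)$ of $a$ such that all vertices on the forest path from $v$ to $u$, except possibly $v$, are leaders. The proof is by induction on $|D(v)|$. If $v$ is adjacent to $a$ in $H$, take $u=v$. Otherwise $a\in N(v')$ for some child $v'$ of $v$. The leader of the family of $v'$ is a child of $v$ with the same boundary, and the induction hypothesis applies to it.

For every non-leader $v$ and every $a\in N(v)$, choose such a vertex $u$ and label the edge $ua$ by $\kappa_v(a)$. This edge determines the pair $(v,a)$: the vertex $a$ is its upper end, and $v$ is the lowest non-leader with $v\sqsubseteq u$. Hence no edge is labelled twice. Give the label $0$ to all remaining edges of $H$. By Lemma~\ref{lem:edges} the labelling is definable. So is the relation $\kappa_v(a)=j$, for each $j\in\{1,\dots,B\}$: it holds if and only if some edge with label $j$ determines the pair $(v,a)$ in the way just described.

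\smallskip\noindent
\emph{Ordering siblings.} We compare two distinct siblings $v,v'$ by the first of the following rules that applies.
\begin{enumerate}
\item If $N(v)\ne N(v')$, their symmetric difference is a non-empty chain. The sibling whose boundary contains the highest element of this chain comes first.
\item If one of $v,v'$ is the leader of their common family, it comes first.
\item If $D(v)$ and $D(v')$ have different $q$-types over $N(v)$, we compare them using Lemma~\ref{lem:types}.
\item Otherwise their codes differ. We compare the codes lexicographically, reading first along the chain $N(v)$, and then the values $\kappa_v(v)$ and $\kappa_{v'}(v')$.
\end{enumerate}
This lexicographic combination of definable total preorders is a definable linear order on each set of siblings. The resulting formula depends only on $t,c,q,s$.
\qed
\end{proof}

\section{Proof of Theorem~\ref{thm:cw}}\label{sec:cw}

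We use the clique expressions of~\cite{BGP21}. An expression of width $\ell$ is an unordered labelled tree that builds a graph whose vertices have colours in $\{1,\dots,\ell\}$. A leaf creates one vertex. A recolouring node has one child and applies a function to the colours. A join node has any positive number of children and carries a symmetric relation on the colours. It takes the disjoint union of its arguments, and connects two vertices from different arguments whenever their colours are related.

\begin{theorem}[{Siebertz~\cite[Theorem~1.1]{Sie26}}]\label{thm:siebertz}
For every $w\ge1$ there are $\ell$ and an MSO transduction that maps every graph $G$ of clique-width at most $w$ to at least one clique expression of width at most $\ell$. In every output, the map that sends each leaf to the vertex of which it is a copy is an isomorphism from the graph defined by the expression to $G$.
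\end{theorem}

\begin{proof}[of Theorem~\ref{thm:cw}]
Take $\ell$ from Theorem~\ref{thm:siebertz} and let $k_w=\ell+2^\ell$. The implication $1\rightarrow2$ is from~\cite{BC14}, and we recall its proof in Lemma~\ref{lem:cut} in the appendix. The implication $2\rightarrow3$ is trivial.

For $3\rightarrow1$, assume $\Cut(G,k_w)\le m$ for all $G\in\Cc$, and consider an expression that the transduction produces from $G$. We claim that every join node $u$ has at most $m$ children. Let $U$ be the set of vertices created below $u$, and label each of them by its colour at $u$. Vertices of $U$ with the same colour are treated alike by all operations above $u$. So each vertex outside $U$ is adjacent to a union of colour classes of $U$, and we label it by the corresponding set of colours. Partition $V$ into the vertex sets of the children of $u$, together with $V\setminus U$ if this set is non-empty. Adjacency between different parts depends only on the labels, through a symmetric relation. This is a $k_w$-flower, which proves the claim.

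We can thus number the children of every node by distinct elements of $\{1,\dots,m\}$. The nodes of the expression are taken from a bounded number of copies of $V$, so this numbering is given by a bounded number of parameters on $G$. The lexicographic order on the leaves is MSO-definable in the numbered tree. Translating its definition backwards through the transduction~\cite{CE12} gives a formula that orders the vertices of $G$.

\smallskip\noindent
\emph{Decidability.} Let $\Cc$ be VR-equational. We run two semi-algorithms, which avoids having to compute $k_w$.

The first one enumerates the formulas $\varphi(x,y;\bar Z)$. For each of them it tests whether all graphs of $\Cc$ satisfy the MSO sentence ``for some $\bar Z$, the formula $\varphi$ defines a linear order''. The test is effective by the semi-linearity theorem, and it succeeds for some $\varphi$ if and only if $\Cc$ is orderable.

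The second one enumerates the numbers $k$ and tests whether $\Cut(G,k)$ is unbounded over $\Cc$. Given a labelling by $\{1,\dots,k\}$ and a symmetric relation on the labels, form the graph obtained from $G$ by complementing adjacency between distinct vertices with related labels. The parts of a flower with these data are unions of components of this graph, and the components themselves form such a flower. Let $\psi_k(X)$ say that, for some labelling and some relation, the elements of $X$ lie in pairwise different components. This is an MSO formula, and $\Cut(G,k)$ is the maximal size of a set that satisfies it. So this test is effective as well.

Since $\Cc$ has bounded clique-width, the equivalence of (1) and (2) shows that exactly one of the two semi-algorithms succeeds.
\qed
\end{proof}

\section{Conclusions}

We characterized orderability without edge quantifiers for biclique-free classes and for classes of bounded clique-width. In the first case, an exponential bound on the number of components is sufficient, and no larger growth rate is. Beyond that bound, our characterization refers to the types of the components. In the second case, property CUT is the exact condition.

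The problem remains open for arbitrary classes of graphs. Lemmas~\ref{lem:choice}--\ref{lem:layers} need no assumption on the graph, but Proposition~\ref{prop:skeleton} uses the fact that $t$ neighbours almost determine a vertex. A concrete next question is whether a linear bound on $\Cut(G,k)$ always implies orderability. We also have no complexity bound for the decision procedure of Section~\ref{sec:cw}.

\appendix

\section{Proofs from Sections~\ref{sec:results} and~\ref{sec:cw}}

\begin{lemma}\label{lem:sepcut}
If $G$ is $K_{t,t}$-free, then $\Cut(G,k)\le 2tk+\Sep(G,tk)$.
\end{lemma}

\begin{proof}
In a $k$-flower, call a label \emph{frequent} if it occurs in at least $2t$ parts. Fewer than $t$ vertices have a label related to a given frequent label. Indeed, $t$ such vertices would lie in at most $t$ parts, and they would form a $K_{t,t}$ with vertices that carry the frequent label in $t$ other parts. In particular, no frequent label is related to a frequent label.

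Let $Z$ be the set of vertices whose label is related to some frequent label, so that $|Z|\le tk$. A part that contains only frequent labels is disjoint from $Z$, and its boundary is contained in $Z$. Hence there are at most $\Sep(G,tk)$ such parts. There are at most $2tk$ other parts.
\qed
\end{proof}

\begin{lemma}[\cite{BC14}]\label{lem:cut}
Every orderable class has property CUT.
\end{lemma}

\begin{proof}
Let $\varphi(x,y;\bar P)$ order $G$, where $\varphi$ has quantifier rank $q$ and $c$ parameters. Consider a $k$-flower with parts $V_1,\dots,V_m$ and labelling $\pi$, and pick $x_i\in V_i$. The number of possible rank-$q$ theories of the structures $(G[V_i],\pi,\bar P,x_i)$ is bounded in terms of $k,c,q$.

Suppose that two parts $V_i,V_j$ have the same theory. In the $q$-round game between $(G,\bar P,x_i,x_j)$ and $(G,\bar P,x_j,x_i)$, Duplicator plays $V_i$ against $V_j$, plays $V_j$ against $V_i$, and copies the moves elsewhere. She wins, because adjacency between different parts depends only on the labels. This contradicts the fact that $\varphi$ defines a linear order. So $m$ is bounded in terms of $k,c,q$.
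\qed
\end{proof}

\section{Proof of Lemma~\ref{lem:types}}

Fix a chain $N$. A \emph{configuration of length $r$} is a tuple $\alpha=(D;X_1,\dots,X_r)$ with $D\cap N=\emptyset$ and $X_i\subseteq D\cup N$. An \emph{extension} of $\alpha$ appends one more subset of $D\cup N$. By induction on $q$, for all $r$, we define a linear order on the types $\tp^N_q$ of configurations of length $r$. We also show that the comparison of $\tp^N_q(\alpha)$ and $\tp^N_q(\beta)$ is expressed by an MSO formula in $N,\alpha,\beta$.

A type $\tp^N_0(\alpha)$ consists of $r$ subsets of $N$ and of a number of bits that depends only on $r$ and $c$. We compare subsets of $N$ by the $\sqsubseteq$-least element of their symmetric difference, and we compare types lexicographically. This is expressible in MSO.

A type $\tp^N_{q+1}(\alpha)$ is a set of types $\tp^N_q$ of configurations of length $r+1$, and these are ordered by induction. We again compare two such sets by the least element of their symmetric difference. Thus the type of $\alpha$ is smaller than that of $\beta$ if and only if $\alpha$ has an extension $\alpha'$ such that
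\begin{itemize}
\item no extension of $\beta$ has type $\tp^N_q(\alpha')$, and
\item whenever an extension of $\alpha$ or of $\beta$ has a type smaller than $\tp^N_q(\alpha')$, both $\alpha$ and $\beta$ have an extension of that type.
\end{itemize}
These conditions use only set quantifiers and the comparison formula for $q$ and $r+1$. The case $r=0$ gives the lemma.
\qed

\end{document}
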